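\documentclass{amsart}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{definition*}{Definition}

\subjclass[2020]{Primary 05C57; Secondary 05C83}
\keywords{Cops and robbers, cop number, graph minors}

\begin{document}

\title{A short proof of the Kenter--Meger--Turcotte bound on the cop number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kenter, Meger and Turcotte sharpened Andreae's bound on the cop number of connected $H$-minor-free graphs, using a decomposition of $H-h$ into paths and cycles, where $h\in V(H)$. We give a short, self-contained proof of their theorem in full generality. After a subdivision, $H-h$ consists of a forest of stars and double stars together with disjoint paths on two or three vertices. For such graphs, one cop per path and at most one spare cop have a simple winning strategy.
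\end{abstract}

\maketitle

\section{Introduction}

In the game of cops and robbers \cite{NW,Q,AF}, a team of cops pursues a robber on a connected graph $G$. The cops choose their starting vertices, and then the robber chooses his. The two sides then take turns, cops first, and on a side's turn each of its members may cross an edge or stay put. The cops win if one of them ever shares a vertex with the robber. The \emph{cop number} $c(G)$ is the size of the smallest team that can force a win.

Aigner and Fromme \cite{AF} showed that one cop can keep the robber off a shortest path, and deduced that three cops suffice on planar graphs. Andreae \cite{A} carried this approach over to any excluded minor. His cops assemble their paths into a minor as they close in on the robber.

\begin{thm}[\cite{A}]\label{thm:andreae}
Suppose that $h\in V(H)$ and that $H-h$ has minimum degree at least one. Then every connected $H$-minor-free graph $G$ satisfies $c(G)\le |E(H-h)|$.
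\end{thm}

Kenter, Meger and Turcotte \cite{KMT} improved Theorem~\ref{thm:andreae} in two ways: the edges of a matching of $H-h$ need no cops, and a long path of vertices of degree two needs only about one cop for every three vertices. Their theorem, which we state in Section~\ref{sec:main} once its terms are defined, implies for instance that six cops suffice on linklessly embeddable graphs. Their proof, the only one we know of, uses game states with eleven conditions, a four-level order on these states, and ten claims.

We prove the same theorem with four conditions, one decreasing integer and three short claims. The general plan remains that of \cite{A,KMT}. The savings come from two changes.
\begin{itemize}
\item Before the game starts, we put $H-h$ into a normal form. All paths then have the same size and a single cop, and there are no cycles to treat separately.
\item During the game, we record the partial minor in contracted form, as a graph on the boundary of the robber's territory. No branch sets need to be maintained.
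\end{itemize}

Section~\ref{sec:notation} fixes notation, and Section~\ref{sec:paths} proves the path guarding lemma that we need. Section~\ref{sec:main} contains the theorem, its proof and a comparison with the earlier arguments. In Section~\ref{sec:applications} we read off some known bounds from the normal form.

\section{Notation}\label{sec:notation}

Graphs are finite and simple, and $d_G$ denotes distance in $G$. A \emph{leaf} is a vertex of degree one. We write $|G|$ for $|V(G)|$, and $U(G)$ for $G$ together with a new vertex adjacent to all of $V(G)$. Paths may be empty; an empty path has no end, and a one-vertex path has one. To \emph{contract $x$ into $y$} is to contract the edge $xy$ and call the resulting vertex $y$.

For $R\subseteq V(G)$, let $N(R)$ be the set of vertices outside $R$ with a neighbour in $R$, and let $N[R]=R\cup N(R)$. We write $G_R$ for the graph on $N[R]$ formed by the edges of $G$ with at least one end in $R$.

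\section{Guarding paths}\label{sec:paths}

Let the game be played on a connected graph $G$. We always look at the position just after the cops have moved, so a \emph{round} is a move of the robber followed by a move of the cops. We write $r$ for the robber's vertex, and use the same letter for a cop and her vertex.

A \emph{territory} is a set $R\ni r$ such that $G[R]$ is connected. For $v\in V(G)$, let $d_R(r,v)$ be the distance from $r$ to $v$ in $G[R\cup\{v\}]$, which is infinite if $v\notin N[R]$. Given a territory $R$, a cop $C$ \emph{guards} a set $S\subseteq V(G)$ if her strategy ensures that
\[
d_G(C,v)\le d_R(r,v)\qquad\text{for all }v\in S,
\]
now and after each later round, for as long as the robber stays in $R$. A robber who stands on or steps onto a guarded vertex is caught. In particular, he cannot leave $R$ while every vertex of $N(R)$ is guarded. A cop also goes on guarding when $S$ or the territory is made smaller.

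The next lemma is the path strategy of Aigner and Fromme \cite{AF}, with Andreae's refinement \cite{A} that the first vertex stays guarded. Part (b) corresponds to \cite[Corollary~3.3]{KMT}.

\begin{lem}\label{lem:guard}
Suppose that the robber stays in a territory $R$. Let $C$ be a cop and let $x,y\in V(G)$, possibly equal.
\begin{enumerate}[label=\textup{(\alph*)}]
\item In finitely many rounds, $C$ can come to guard $\{x,y\}$.
\item If $x,y\in N[R]$, then in finitely many rounds $C$ can come to guard the vertices of some $x$--$y$ path in $G_R$ whose internal vertices lie in $R$.
\end{enumerate}
In both cases, if $C$ guards $x$ at the outset, then she guards $x$ throughout.
\end{lem}

\begin{proof}
Let $G'=G$ for (a), and let $G'=G_R[R\cup\{x,y\}]$ for (b). Then $G'$ is connected, and it contains $G[R\cup\{v\}]$ for every $v\in V(G')$. Let $v_0\dots v_m$ be a shortest path in $G'$ from $v_0=x$ to $v_m=y$.

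The cop first walks to $x$ along a shortest path of $G$. Each of these rounds lowers $d_G(C,x)$ by one and $d_R(r,x)$ by at most one, so $x$ stays guarded if it was guarded. In the $t$-th round after her arrival she moves to $v_j$, where
\[
j=\min\{t,\,m,\,d_{G'}(r,x)\}.
\]
This is legal because $j$ changes by at most one per round, and it guards $x$ because $d_G(C,x)\le j\le d_R(r,x)$. Once $t\ge m$, we have for all $0\le i\le m$ that
\[
d_G(C,v_i)\le |j-i|\le |d_{G'}(r,x)-d_{G'}(v_i,x)|\le d_{G'}(r,v_i)\le d_R(r,v_i).\qedhere
\]
\end{proof}

\section{Main result}\label{sec:main}

We begin with the terms in which Kenter, Meger and Turcotte state their bound.

\begin{definition}[\cite{KMT}]
A \emph{decomposition} of a graph $H$ is a tuple $(h,W,\mathcal P,M,f)$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item $h\in V(H)$, and $W$ is a non-empty set of vertices of $H-h$.
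\item $H-h$ is a subdivision of a multigraph on $W$, with loops allowed, and $\mathcal P$ is the set of paths and rooted cycles of $H-h$ corresponding to the edges of this multigraph. The only end of a rooted cycle is its root.
\item $M\subseteq\mathcal P$ consists of single edges, which form a matching.
\item $f$ assigns to each $w\in W$ a member of $\mathcal P\setminus M$ having $w$ as an end.
\end{enumerate}
Put $\ell_P=0$ for $P\in M$, and $\ell_P=\max\{|E(P)|-1+|f^{-1}(P)|,\,1\}$ for $P\in\mathcal P\setminus M$. Put $\mathbf 1_\ell=0$ if $\ell_P\in\{0,1,2,4\}$ for all $P\in\mathcal P$, and $\mathbf 1_\ell=1$ otherwise.
\end{definition}

\begin{thm}[{\cite[Theorem 4.3]{KMT}}]\label{thm:main}
For every decomposition $(h,W,\mathcal P,M,f)$ of a graph $H$, every connected $H$-minor-free graph $G$ satisfies
\[
c(G)\le \mathbf 1_\ell+\sum_{P\in\mathcal P}\left\lceil\frac{\ell_P}{3}\right\rceil .
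\]
\end{thm}

The proof has two steps. We first replace the decomposition by the following normal form, and then give a strategy for graphs in that form.

\begin{definition}
Let $k\ge1$ and $b\in\{2,3\}$. A \emph{$(k,b)$-frame} is an edge-disjoint union $F=F_1\cup\dots\cup F_k\cup D$, where the \emph{pieces} $F_1,\dots,F_k$ are vertex-disjoint paths on $b$ vertices each, $D$ is a graph on the $2k$ ends of the pieces, and
\begin{equation}\tag{$*$}\label{star}
\text{in $D$, every vertex has at most one neighbour that is not a leaf.}
\end{equation}
\end{definition}

A vertex on a cycle would violate \eqref{star}, so $D$ is a forest. Its components are stars and double stars, including single vertices.

\begin{lem}\label{lem:frame}
Given a decomposition $(h,W,\mathcal P,M,f)$ of $H$, let $k=\sum_{P\in\mathcal P}\lceil \ell_P/3\rceil$ and $b=2+\mathbf 1_\ell$. Then some subdivision of $H-h$ is a $(k,b)$-frame.
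\end{lem}

\begin{proof}
Say that $P\in\mathcal P\setminus M$ \emph{owns} its internal vertices and the vertices of $f^{-1}(P)$. Every vertex of $H-h$ has exactly one owner, and $P$ owns at most $\ell_P$ vertices. Moreover $\ell_P\le b\lceil\ell_P/3\rceil$; when $b=2$, this is because $\ell_P\in\{1,2,4\}$. Subdivide each $P\in\mathcal P\setminus M$ until it owns exactly $b\lceil\ell_P/3\rceil$ vertices, and call the resulting graph $F$.

The vertices owned by $P$ are those of a subpath of $P$ with no internal vertex in $W$. (If $P$ is a cycle that owns its root, omit one edge at the root.) Cut this subpath into $\lceil\ell_P/3\rceil$ vertex-disjoint pieces on $b$ vertices. This gives $k$ pieces in all, and they cover $V(F)$.

Vertices outside $W$ have degree two in $F$. Hence the edges outside the pieces form a graph $D$ on the ends of the pieces, and every vertex of $D$ outside $W$ is a leaf of $D$. An edge of $F$ with both ends in $W$ is a whole member of $\mathcal P$. If it is not in $M$, then it owns at least two vertices and so is itself a piece. Thus all edges between non-leaves of $D$ lie in the matching $M$, which gives \eqref{star}.
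\end{proof}

For this subdivision $F$, the graph $H$ is a minor of $U(F)$, so every $H$-minor-free graph is $U(F)$-minor-free. Since $b-2=\mathbf 1_\ell$, Theorem~\ref{thm:main} follows from the next statement.

\begin{thm}\label{thm:frame}
If $F$ is a $(k,b)$-frame and $G$ is a connected $U(F)$-minor-free graph, then $c(G)\le k+b-2$.
\end{thm}

\begin{proof}
We play with cops $C_1,\dots,C_k$, and with one spare cop if $b=3$. The cops try to build a copy of $F$ around the robber, with $C_i$ in charge of the piece $F_i$.

\begin{definition*}
A \emph{state} consists of a territory $R$, a set $A\subseteq V(D)$, vertices $x_p$ for $p\in A$, and vertex-disjoint paths $Q_1,\dots,Q_k$ with vertices in $V(G)\setminus R$. The edges of these paths need not be edges of $G$. The \emph{model} $T$ is the union of the paths $Q_i$ and the edges $x_px_q$ with $pq\in E(D[A])$. We require the following.
\begin{enumerate}[label=(\arabic*)]
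\item\label{s:tree} $A$ meets each component of $D$ in a connected, possibly empty, set.
\item\label{s:ends} For each $i$, the map $p\mapsto x_p$ is a bijection from $A\cap V(F_i)$ to the set of ends of $Q_i$.
\item\label{s:minor} $N(R)\subseteq V(T)$, and $T\cup G_R$ is a minor of $G$.
\item\label{s:guard} For each $i$, the cop $C_i$ guards $V(Q_i)$.
\end{enumerate}
The \emph{weight} of the state is $2|R|+|T|$.
\end{definition*}

The game starts in the state where $R=V(G)$ and where $A$ and all the $Q_i$ are empty. Suppose that the robber has a strategy that avoids capture forever. Among the states that the cops can reach against it, take one of minimum weight. We prove each claim below by showing that otherwise the cops can reach a lighter state. Anything not mentioned is left unchanged. Every vertex of $N(R)$ will stay guarded while the cops reposition, so the robber stays in $R$ and Lemma~\ref{lem:guard} applies.

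\begin{claim}\label{c:boundary}
$V(T)=N(R)$.
\end{claim}

\begin{proof}
Suppose that $x\in V(Q_i)\setminus N(R)$. Since $x$ is not a vertex of $G_R$, deleting $x$ from $T\cup G_R$, or contracting it into a neighbour, leaves $G_R$ intact. In each case below, the new model is a spanning subgraph of a graph obtained from $T$ by one such operation. So \ref{s:minor} is preserved and the weight drops by one.

If $|Q_i|\ge3$, contract $x$ into a neighbour on $Q_i$. When $x=x_p$, that neighbour was internal to $Q_i$, and it becomes the new $x_p$.

We may now assume that $|Q_i|\le2$, so $x=x_p$ for some $p\in A$. If $p$ has at most one neighbour in $D[A]$, delete $x$ from $Q_i$ and $p$ from $A$. This preserves \ref{s:tree} and \ref{s:ends}.

Otherwise, by \eqref{star}, $p$ has a neighbour $q$ in $D[A]$ that is a leaf of $D$. Let $y=x_q$, and let $Q_j$ be the path containing $y$; possibly $j=i$. As $Q_i$ has at most one vertex besides $x$, Lemma~\ref{lem:guard}(a) lets $C_i$ take on $y$ while she continues to guard $V(Q_i)\setminus\{x\}$. Now make two changes.
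\begin{itemize}
\item Remove $y$ from $Q_j$. If $Q_j$ had at least three vertices, let the former neighbour $y'$ of $y$ on $Q_j$ be the new $x_q$. Otherwise remove the leaf $q$ from $A$.
\item Put $y$ in the place of $x$ on $Q_i$, and let $y$ be the new $x_p$.
\end{itemize}
Conditions \ref{s:tree}, \ref{s:ends} and \ref{s:guard} still hold. The only edge of $D$ at $q$ is $pq$, and if $q$ remains in $A$, this edge is now represented by $yy'\in E(T)$. Hence the new model is a spanning subgraph of the graph obtained from $T$ by contracting $x$ into $y$.
\end{proof}

\begin{claim}\label{c:all}
$A=V(D)$.
\end{claim}

\begin{proof}
If not, choose $p\in V(D)\setminus A$ such that $A\cup\{p\}$ satisfies \ref{s:tree}. Since $D$ is a forest and $A$ satisfies \ref{s:tree}, at most one vertex $q\in A$ is adjacent to $p$ in $D$. Choose $y\in R$, taking it adjacent to $x_q$ if $q$ exists; Claim~\ref{c:boundary} makes this possible.

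Let $F_i$ be the piece containing $p$. By \ref{s:ends}, $Q_i$ has at most one vertex. Call that vertex $x$, or put $x=y$ if $Q_i$ is empty. By Claim~\ref{c:boundary} and Lemma~\ref{lem:guard}(b), $C_i$ can come to guard an $x$--$y$ path $Q$ in $G_R$ with internal vertices in $R$, guarding $V(Q_i)$ meanwhile. Replace $Q_i$ by $Q$, add $p$ to $A$, and put $x_p=y$.

The robber is not on $Q$. Replace $R$ by the vertex set $R'$ of his component of $G[R\setminus V(Q)]$. The new model $T'$ satisfies
\[
N(R')\subseteq N(R)\cup V(Q)=V(T')\qquad\text{and}\qquad T'\cup G_{R'}\subseteq T\cup G_R,
\]
so we have reached a state. The model has gained at least one vertex, and each vertex it gained has left the territory. So the weight has dropped.
\end{proof}

\begin{claim}\label{c:long}
$|Q_i|\ge b$ for every $i$.
\end{claim}

\begin{proof}
By Claim~\ref{c:all} and \ref{s:ends}, we have $|Q_i|\ge2$. So if $|Q_i|<b$, then $b=3$ and $Q_i$ has just two vertices $x,y$, both in $N(R)$. By Lemma~\ref{lem:guard}(b), the spare cop can come to guard an $x$--$y$ path $Q$ in $G_R$ with internal vertices in $R$. There is at least one internal vertex, as $xy\notin E(G_R)$. Replace $Q_i$ by $Q$, and let $C_i$ and the spare cop exchange names. Shrinking $R$ as in the last paragraph of the proof of Claim~\ref{c:all} gives a lighter state.
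\end{proof}

By Claims~\ref{c:all} and~\ref{c:long}, $T$ is a subdivision of $F$. By Claim~\ref{c:boundary}, contracting $R$ to a single vertex turns $T\cup G_R$ into $U(T)$. Hence $U(F)$ is a minor of $G$ by \ref{s:minor}, a contradiction.
\end{proof}

\subsection{Key ideas of the proof}

The individual manoeuvres all have predecessors. Andreae \cite{A} builds the minor from guarded paths, repairs a branch set that has lost contact with the territory by taking vertices from an incident path, and uses a spare cop for wheels. From Kenter, Meger and Turcotte \cite{KMT} come the argument by a minimal state, the handover of a vertex between cops in Claim~\ref{c:boundary}, and the way Claim~\ref{c:all} obtains an edge for free by choosing $y$ next to $x_q$. Distance inequalities like the one with which we define guarding appear in \cite[Claim~4]{KMT} and in Theis \cite{T}. The proof is shorter for the following reasons.

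\begin{enumerate}
\item In a frame, each cop is in charge of both ends of her piece. The edges of $M$, the edges between consecutive pieces of a long path, and the edges joining a path to an end it does not own all become edges of $D$, and are treated alike. Teams of cops, non-intertwined families, rooted cycles and the function $f$ therefore never enter the game.
\item A cop whose piece is missing an end guards at most one vertex, so she is free to lay a new path. The missing end can be chosen to need at most one edge of $D$. Thus the single construction of Claim~\ref{c:all} replaces the case analyses in \cite[Claims~7 and~8]{KMT}.
\item A vertex that loses contact with the territory is deleted or contracted. The only record of the discarded part of $G$ is that $T\cup G_R$ is a minor of $G$.
\end{enumerate}

\section{Applications}\label{sec:applications}

Theorem~\ref{thm:andreae} is the case $W=V(H-h)$, $M=\emptyset$ of Theorem~\ref{thm:main}. For specific graphs, it is often quickest to exhibit a frame. We illustrate this with three bounds from \cite{KMT}.

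\begin{cor}[\cite{KMT}]
Let $G$ be a connected graph and let $t\ge2$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $G$ is $K_{2,t}$-minor-free, then $c(G)\le\lceil (t+1)/2\rceil$.
\item If $G$ is $K_{3,t}$-minor-free, then $c(G)\le t$.
\item If $G$ is linklessly embeddable, then $c(G)\le6$.
\end{enumerate}
\end{cor}

\begin{proof}
We apply Theorem~\ref{thm:frame} with $b=2$, so the pieces pair up the vertices of $D$.

(a) Let $k=\lceil (t+1)/2\rceil$, and let $D$ consist of $K_{1,2k-2}$ and an isolated vertex. Pair the centre with the isolated vertex, and the leaves with each other. Then $F$ contains $K_{1,t}$, so $U(F)$ contains $K_{2,t}$.

(b) Let $D$ consist of two copies of $K_{1,t-1}$. Pair each centre with a leaf of the other star, and pair the remaining leaves across the two stars. Then $F$ is a subdivision of $K_{2,t}$, so $U(F)$ has a $K_{3,t}$ minor.

(c) Let $D$ consist of three paths $u_iv_iw_iz_i$, with indices modulo $3$, and take the pieces $v_iw_{i+1}$ and $u_iz_{i+2}$. Then $F$ is a subdivision of $K_{3,3}$. The graph $U(K_{3,3})$ belongs to the Petersen family, no member of which is a minor of a linklessly embeddable graph \cite{RST}.
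\end{proof}

\section{Future directions}

Theorem~\ref{thm:frame} needs some condition on $D$. Indeed, $K_4$ is the union of two disjoint edges and a $4$-cycle, whereas the dodecahedron has no $K_5$ minor and has cop number three \cite{AF}. However, outside the last case of Claim~\ref{c:boundary}, our proof uses only that $D$ is acyclic. We do not know whether the theorem holds for every forest $D$.

\begin{thebibliography}{9}

\bibitem{AF} M.~Aigner and M.~Fromme. A game of cops and robbers. \emph{Discrete Appl. Math.}, 8:1--12, 1984.

\bibitem{A} T.~Andreae. On a pursuit game played on graphs for which a minor is excluded. \emph{J. Combin. Theory Ser. B}, 41:37--47, 1986.

\bibitem{KMT} F.~Kenter, E.~Meger, and J.~Turcotte. Improved bounds on the cop number when forbidding a minor. arXiv:2302.14851, 2023.

\bibitem{NW} R.~Nowakowski and P.~Winkler. Vertex-to-vertex pursuit in a graph. \emph{Discrete Math.}, 43:235--239, 1983.

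\bibitem{Q} A.~Quilliot. \emph{Jeux et points fixes sur les graphes}. Th\`ese de 3\`eme cycle, Universit\'e de Paris VI, 1978.

\bibitem{RST} N.~Robertson, P.~D. Seymour, and R.~Thomas. Linkless embeddings of graphs in 3-space. \emph{Bull. Amer. Math. Soc.}, 28:84--89, 1993.

\bibitem{T} D.~O. Theis. The cops \& robber game on series-parallel graphs. arXiv:0712.2908, 2008.

\end{thebibliography}

\end{document}
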